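\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fpb}{\overline{\mathbb F}_p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tM}{\tilde M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ha}{Ha}

\title[Partial weight one modularity: a short proof]{A short proof of the crystalline criterion for partial weight one modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and $p$ an odd prime unramified in $F$. A theorem of Wiersema says that, under suitable hypotheses, a representation $\rho:G_F\to\GL_2(\Fpb)$ comes from a mod $p$ Hilbert modular form of a given small partial weight one exactly when it has local crystalline lifts of that weight. We give a short proof of this theorem for all odd $p$. Locally, the Breuil--Kisin lattice of irregular weight is found as the midpoint, in a Bruhat--Tits tree, of two lattices of regular weight. Globally, the injectivity of a partial Theta operator removes the need to study ordinarity at the irregular places.
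\end{abstract}

\maketitle

\section{Introduction}

Let $F\neq\Q$ be a totally real field, let $p$ be an odd prime unramified in $F$, and let $\rho:G_F\to\GL_2(\Fpb)$ be continuous, irreducible and modular. The weight part of Serre's conjecture asks in which weights $\rho$ occurs. There are two ways to read the question. Buzzard, Diamond and Jarvis \cite{BDJ} look for $\rho$ in the cohomology of Shimura curves; this is \emph{algebraic} modularity. Diamond and Sasaki \cite{DS} look for it among sections of automorphic line bundles in characteristic $p$; this is \emph{geometric} modularity. The first notion only sees \emph{regular} weights $(k,l)$, those with all $k_\tau\geq2$. The second also sees partial weight one.

Diamond and Sasaki conjecture that, for positive weights in a certain cone $\Xi_{\min}$, geometric modularity is equivalent to the existence of crystalline lifts at the places above $p$ \cite[Conjecture 7.3.2]{DS}. They obtained the first results in partial weight one, for quadratic $F$ with $p$ inert \cite[\S11]{DS}. Wiersema extended these to any degree as follows.

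\begin{theorem}[{\cite[Theorem 4.2]{W3}}]\label{intro}
Let $F$, $p$ and $\rho$ be as above. Assume that $\rho|_{G_{F(\zeta_p)}}$ is irreducible, and that its projective image is not $A_5$ if $p=5$. Assume also that, in regular weights in $\Xi_{\min}$, geometric modularity of $\rho$ implies algebraic modularity. Let $(k,0)$ be an irregular weight with the following properties:
\begin{enumerate}
\item $1\leq k_\tau\leq p$ for every $\tau$;
\item $(k_\tau,k_{\mathrm{Fr}^{-1}\circ\tau})\neq(2,1)$ for every $\tau$;
\item for every $v\mid p$ there is $\tau\in\Sigma_v$ with $k_\tau>1$;
\item if $v\mid p$ and $k_\tau\geq2$ for all $\tau\in\Sigma_v$, then $\rho|_{G_{F_v}}$ is not isomorphic to $\begin{psmallmatrix}\chi_1&*\\0&\chi_2\end{psmallmatrix}$ with $\chi_1$ unramified and $\chi_2|_{I_{F_v}}=\prod_{\tau\in\Sigma_v}\omega_\tau^{1-k_\tau}$.
\end{enumerate}
Then geometric modularity of $\rho$ in weight $(k,0)$ is equivalent to the existence, for every $v\mid p$, of a crystalline lift of $\rho|_{G_{F_v}}$ of weight $(k_\tau,0)_{\tau\in\Sigma_v}$.
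\end{theorem}

Our purpose is to give a simpler proof. We keep the plan of Diamond--Sasaki and the auxiliary weights found by Wiersema \cite{W1,W3}. One attaches to $k$ regular weights $(k',0)$ and $(k^\mu,l^\mu)$, and shows that having weight $(k,0)$ is the same as having all of these weights. This must be done twice, for crystalline lifts and for modular forms.

The local comparison has been by far the longer half. In \cite{W3} it is imported from the separate paper \cite{W2}. There the split, non-split and irreducible representations are treated in turn, using congruences between inertial characters and spaces of extensions of Kisin and $(\varphi,\hat G)$-modules. For $p\geq7$ it also follows from the recent work of Kansal, Levin and Savitt \cite[Theorem 1.7]{KLS2}, who compute scheme-theoretic intersections in charts on the Emerton--Gee stack. Their local results are much finer than what is needed here, and they apply them to the direction from modularity to crystalline lifts in a larger range of weights.

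We prove the local comparison in about a page, with no distinction between types of representation. Crystalline lifts of weights $(k',0)$ and $(k^\mu,l^\mu)$ give two lattices in one \'etale $\varphi$-module. Frobenius multiplies distances in the Bruhat--Tits tree by $p$, so the two lattices are at distance at most two. Their midpoints give a lattice of weight $(k,0)$. To pass between lifts and lattices we use \cite{GLS14} and \cite{BBH}. That dictionary concerns one weight at a time; recovering an irregular weight from regular ones was left as a question in \cite[Remark 5.4]{BBH}.

The global comparison rests on an identity $\Theta_\mu f'=\Ha_\mu f^\mu$ between eigenforms. In \cite{W3} it is obtained by showing that the Hecke operators at $p$ kill both sides, which takes a further analysis of inertial characters. We instead apply one more Theta operator at each irregular place. This kills the Hecke eigenvalue there automatically, and two inequalities show that the operator is injective. The argument also covers a configuration that the proof in \cite{W3} appears to omit (Remark \ref{twoplaces}).

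Both devices have precedents. Trees were used to study rank two Kisin modules by Pappas and Rapoport \cite{PR} and Hellmann \cite{Hel}, and our bound on distances resembles the bound on carries in \cite[\S2.1]{KLS1}. Injectivity of Theta in low weight goes back to Katz \cite{Katz}; for Hilbert modular forms see also \cite{DDW} and \cite{Dia}.

\subsection*{Outline of the paper}
Section \ref{forms} lists the facts on Hilbert modular forms that we quote. Section \ref{global} defines the regular weights and proves the global comparison, and Section \ref{local} proves the local one. Section \ref{main} puts the two together.

\subsection*{Notation}
Our conventions are those of \cite{DS}. The set of embeddings of $F$ into $\overline{\Q}_p$ is $\Sigma=\coprod_{v\mid p}\Sigma_v$, and we regard $\Sigma_v$ as the set of embeddings $\mathcal O_F/v\to\Fpb$. The Frobenius $\mathrm{Fr}$ of $\Fpb$ permutes each $\Sigma_v$ cyclically, and we abbreviate
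\[
\tau+j=\mathrm{Fr}^{-j}\circ\tau\qquad(j\in\Z).
\]
Let $(e_\tau)$ be the standard basis of $\Z^\Sigma$ and put $h_\tau=pe_{\tau+1}-e_\tau$. A general weight is written $(\kappa,\lambda)\in\Z^\Sigma\times\Z^\Sigma$, and $\Xi_{\min}$ is the cone where $p\kappa_\tau\geq\kappa_{\tau+1}$ for all $\tau$. Coefficients lie in a finite field $E\subset\Fpb$, enlarged when necessary.

\subsubsection*{$p$-adic Hodge theory}
The cyclotomic character has Hodge--Tate weight $-1$, and $\omega_\tau$ is the fundamental character attached to $\tau$. Put $\rho_v=\rho|_{G_{F_v}}$. A crystalline lift of $\rho_v$ has \emph{weight} $(\kappa,\lambda)$ if its Hodge--Tate weights at each $\tau\in\Sigma_v$ are $\{\lambda_\tau,\kappa_\tau+\lambda_\tau-1\}$. We call $\rho_v$ \emph{ordinary of weight} $(\kappa,\lambda)$ if
\[
\rho_v\cong\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix},\qquad
\chi_1|_{I_{F_v}}=\prod_{\tau\in\Sigma_v}\omega_\tau^{-\lambda_\tau},\qquad
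\chi_2|_{I_{F_v}}=\prod_{\tau\in\Sigma_v}\omega_\tau^{1-\kappa_\tau-\lambda_\tau}.
\]

\section{Hilbert modular forms, weight shifting and eigenforms}\label{forms}

A \emph{form} is a mod $p$ Hilbert modular form of sufficiently small level prime to $p$ \cite[Definition 3.2.2]{DS}. We say that a form, possibly zero, \emph{belongs to} $\rho$ if for almost all primes $w$ the operators $T_w$ and $\mathrm{Nm}(w)S_w$ act on it by the trace and determinant of $\rho(\mathrm{Frob}_w)$. Thus $\rho$ is geometrically modular of weight $(\kappa,\lambda)$ when a non-zero form of this weight belongs to $\rho$.

\subsection{Hasse invariants and Theta operators}
Multiplication by the partial Hasse invariant $\Ha_\tau$ is injective and adds $(h_\tau,0)$ to the weight. The divisors of distinct $\Ha_\tau$ have no common component. Every non-zero form is a monomial in the $\Ha_\tau$ times a form divisible by none of them. The partial Theta operator $\Theta_\tau$ adds $(h_\tau+2e_\tau,-e_\tau)$ to the weight.

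On $q$-expansions, $\Ha_\tau$ changes nothing and $\Theta_\tau$ multiplies the coefficient of $q^m$ by $\tau(m)$. These operators commute with each other and with the Hecke operators away from $p$ and the level. For all this see \cite[\S\S5, 8, 9]{DS}. We need four further properties.

\begin{theorem}\label{shift}
Let $f$ be a form of weight $(\kappa,\lambda)$ and let $\tau\in\Sigma_v$.
\begin{enumerate}
\item[(a)] If $\Ha_\tau$ divides $\Theta_\tau f$, then $\Ha_\tau$ divides $f$ or $p$ divides $\kappa_\tau$.
\item[(b)] If $p\kappa_\tau<\kappa_{\tau+1}$, then $\Ha_\tau$ divides $f$.
\item[(c)] Suppose that $F_v\neq\Q_p$, that $f$ belongs to $\rho$, and that no partial Hasse invariant divides $f$. Then $\kappa_\tau\geq1$.
\item[(d)] If $\rho$ is geometrically modular of weight $(\kappa,\lambda)$, then it is so of weights $(\kappa+h_\tau,\lambda)$ and $(\kappa+h_\tau+2e_\tau,\lambda-e_\tau)$.
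\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 8.2.2]{DS}, part (b) is \cite[Theorem 1.1]{DK}, and part (d) is \cite[Proposition 5.1.1 and Theorem 10.4.2]{DS}. In (c), part (b) already gives $\kappa\in\Xi_{\min}\subset\Z_{\geq0}^\Sigma$. By \cite[Theorem D]{Dia}, which applies as $\#(\mathcal O_F/v)\geq p^2>3$, the equality $\kappa_\tau=0$ would force $\kappa=0$. But forms of weight $(0,\lambda)$ are Eisenstein \cite[Proposition 3.2.2]{Dia}, while $\rho$ is irreducible.

\subsection{Stabilised eigenforms}
Let $f$ have regular weight $(\kappa,\lambda)$ and level $U_1(\fn)$. Twisting $f$ by characters $\xi$ of weight $-\lambda$ gives forms $f_\xi$ of weight $(\kappa,0)$, on which operators $T_v$ for $v\mid p$ are defined. Following \cite[\S\S10.5--10.6]{DS}, $f$ is a \emph{stabilised eigenform} if:
\begin{itemize}
\item its first Fourier coefficient is $1$;
\item it is an eigenform for $T_w$ and $S_w$ for $w\nmid p\fn$, and $T_wf=0$ for $w\mid\fn$;
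\item each $f_\xi$ is an eigenform for each $T_v$ with $v\mid p$.
\end{itemize}
For $v\mid p$, we say that $T_v$ \emph{kills} $f$ if $T_vf_\xi=0$ for all these $\xi$.

\begin{theorem}[Diamond--Sasaki]\label{stab}\leavevmode
\begin{enumerate}
\item[(a)] Given finitely many regular weights in which $\rho$ is geometrically modular, there are stabilised eigenforms of these weights and of a common level which belong to $\rho$.
\item[(b)] If $f$ is a stabilised eigenform of weight $(\kappa,\lambda)$, then so is $\Theta_\tau f$ in its weight, and likewise $\Ha_\tau f$ if $\kappa_\tau\geq3$. If $\tau\in\Sigma_v$, then $T_v$ kills $\Theta_\tau f$.
\item[(c)] If $\rho_v$ is not ordinary of weight $(\kappa,\lambda)$, then $T_v$ kills every stabilised eigenform of this weight belonging to $\rho$.
\item[(d)] In a given weight and level, at most one stabilised eigenform belongs to $\rho$ and is killed by $T_v$ for all $v\mid p$.
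\end{enumerate}
\end{theorem}

In \cite{DS}, part (a) is Proposition 10.5.2 with Lemma 10.6.2, part (b) is Remark 10.6.6 with Proposition 9.4.1, part (c) is Corollary 10.7.2, and part (d) is Lemma 10.6.5. The last claim of (b) holds because $T_v$ reads off the coefficients of the $q^m$ with $v\mid m$, and $\tau(m)=0$ for these $m$.

\section{Modularity in partial weight one}\label{global}

From now on $(k,0)$ is an irregular weight satisfying (1)--(3) of Theorem \ref{intro}. A place $v\mid p$ is \emph{irregular} if $k_\tau=1$ for some $\tau\in\Sigma_v$, and \emph{regular} otherwise. By (3), $F_v\neq\Q_p$ at an irregular place.

\subsection{The auxiliary weights}
As in \cite{W3}, put
\[
M=\{\tau\in\Sigma: k_{\tau+1}=1\},\qquad \tM=\{\mu\in M:k_\mu>1\},
\]
\[
k'=k+\sum_{\tau\in M}h_\tau,\qquad (k^\mu,l^\mu)=(k'+2e_\mu,-e_\mu)\quad(\mu\in\tM).
\]
We call $(k',0)$ and the $(k^\mu,l^\mu)$ the \emph{auxiliary weights}.

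For $\mu\in\tM$, conditions (1) and (2) give $3\leq k_\mu\leq p$. Let $s=s(\mu)\geq1$ be maximal with $k_{\mu+1}=\dots=k_{\mu+s}=1$. By (3), $M$ is the disjoint union of the \emph{strings} $\{\mu,\dots,\mu+s-1\}$. On a string and the embedding after it, the weights are
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 &\mu&\mu+1&\cdots&\mu+s-1&\mu+s\\ \hline
k&k_\mu&1&\cdots&1&1\\
k'&k_\mu-1&p&\cdots&p&p+1\\
k^\mu&k_\mu+1&p&\cdots&p&p+1
\end{array}
\end{equation}
where the middle columns are absent if $s=1$. If $\tau$ occurs in none of these tables, then $\tau-1,\tau\notin M$ and $k'_\tau=k_\tau\geq2$. In particular all entries of $k'$ and $k^\mu$ lie in $[2,p+1]$.

\subsection{The global comparison}

\begin{theorem}\label{globalthm}
If $\rho$ is geometrically modular of weight $(k,0)$, then it is geometrically modular of every auxiliary weight. The converse holds under condition \textup{(4)} of Theorem \ref{intro}.
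\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{inj}
Suppose $F_v\neq\Q_p$ and $\tau\in\Sigma_v$. Let $g\neq0$ be a form of weight $(\kappa,\lambda)$ belonging to $\rho$, where
\[
\kappa_\tau\equiv1 \pmod p,\qquad \kappa_{\tau+1}\leq p,\qquad \kappa_\sigma\leq2p+1\ \text{ for all }\sigma\in\Sigma_v.
\]
Then $\Theta_\tau g\neq0$.
\end{lemma}

\begin{proof}
Write $g=g_0\prod_\sigma\Ha_\sigma^{n_\sigma}$, with $g_0$ divisible by no partial Hasse invariant. Then $g_0$ belongs to $\rho$, and its weight $(\kappa^0,\lambda)$ satisfies
\begin{equation}\label{filt}
\kappa_{\sigma+1}=\kappa^0_{\sigma+1}+pn_\sigma-n_{\sigma+1}.
\end{equation}
By Theorem \ref{shift}(c), $\kappa^0\geq1$ on $\Sigma_v$. Taking $\sigma\in\Sigma_v$ with $n_\sigma$ maximal gives $(p-1)n_\sigma\leq2p$. Hence $n_\sigma\leq3$ for all $\sigma\in\Sigma_v$.

Suppose $\Theta_\tau g=0$. Then $\Theta_\tau g_0=0$, so $p\mid\kappa^0_\tau$ by Theorem \ref{shift}(a). Thus $n_\tau\equiv-\kappa_\tau\equiv-1\pmod p$, and $n_\tau\geq p-1$. Now \eqref{filt} with $\sigma=\tau$ gives
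\[
n_{\tau+1}\geq1+p(p-1)-p=(p-1)^2\geq4,
\]
a contradiction.
\end{proof}

For $p\geq5$ the same proof works with only $\kappa^0\geq0$, so \cite{Dia} is needed only when $p=3$.

\begin{proof}[Proof of Theorem \ref{globalthm}]
The first claim follows from Theorem \ref{shift}(d), applied once for each $\tau\in M$.

For the converse, use Theorem \ref{stab}(a) to choose stabilised eigenforms $f'$ and $f^\mu$ belonging to $\rho$, of weights $(k',0)$ and $(k^\mu,l^\mu)$ and of a common level. Fix $\mu\in\tM$. By Theorem \ref{stab}(b),
\[
g_1=\Theta_\mu f'\quad\text{and}\quad g_2=\Ha_\mu f^\mu
\]
are stabilised eigenforms. Both have weight $(\kappa,-e_\mu)$, where $\kappa=k'+e_\mu+pe_{\mu+1}$. We show that $g_1=g_2$.

For each irregular place $v$ choose $\tau_v\in\Sigma_v$ with $k_{\tau_v}=1<k_{\tau_v+1}$, and let $\Theta$ be the product of the $\Theta_{\tau_v}$. The stabilised eigenforms $\Theta g_1$ and $\Theta g_2$ are killed by $T_v$ for irregular $v$, by Theorem \ref{stab}(b). At a regular place $v$ their weight is still $(k_\tau,0)_{\tau\in\Sigma_v}$, so $T_v$ kills them by (4) and Theorem \ref{stab}(c). Theorem \ref{stab}(d) therefore gives $\Theta(g_1-g_2)=0$.

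From \eqref{table} we read off
\[
\kappa_{\tau_v}\in\{p+1,2p+1\},\qquad \kappa_{\tau_v+1}\leq k_{\tau_v+1}\leq p,\qquad \kappa_\sigma\leq 2p+1\ \text{ for all }\sigma.
\]
Since $\Theta_{\tau_v}$ changes the weight only on $\Sigma_v$, Lemma \ref{inj} applies to each factor of $\Theta$ in turn. Hence $g_1=g_2$.

So $\Ha_\mu$ divides $\Theta_\mu f'$. As $2\leq k'_\mu\leq p-1$, it divides $f'$ by Theorem \ref{shift}(a). This holds for each $\mu$, so we may divide $f'$ by $\prod_{\mu\in\tM}\Ha_\mu$. On $\mu,\dots,\mu+s$ the quotient has weight $(k_\mu,1)$ if $s=1$, and $(k_\mu,0,p,\dots,p,p+1)$ if $s>1$. In the second case Theorem \ref{shift}(b) lets us divide by $\Ha_{\mu+1},\dots,\Ha_{\mu+s-1}$ in this order: each division turns the entry $0$ into $1$ and lowers the next entry by $p$. Doing this on every string leaves a non-zero form of weight $(k,0)$ belonging to $\rho$.
\end{proof}

\begin{remark}\label{twoplaces}
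The global comparison in \cite{W3} assumes that $\rho_v$ is not ordinary of weight $(k^\mu,l^\mu)$, for every $v\mid p$ and $\mu\in\tM$. This is verified there when $v$ is regular and when $\mu\in\Sigma_v$. If $v$ is irregular and $\mu\notin\Sigma_v$, it fails whenever $\rho_v$ is ordinary of weight $(k,0)$, which Theorem \ref{intro} allows. The proof above uses no information on $\rho_v$ at irregular places, so it includes this case.
\end{remark}

\section{Crystalline lifts in partial weight one}\label{local}

\subsection{Lattices and trees}
Fix $v\mid p$. Let $D$ be the \'etale $\varphi$-module attached by Fontaine's covariant functor to the restriction of $\rho_v$ to $F_v((-p)^{1/p^\infty})$. It consists of two-dimensional $E((u))$-vector spaces $D_\tau$ for $\tau\in\Sigma_v$, and maps $\varphi:D_{\tau-1}\to D_\tau$. These maps are $E$-linear, semilinear for $u\mapsto u^p$, and carry bases to bases. We write $\langle x,y\rangle$ for the $E[[u]]$-span of $x$ and $y$, and put $\varphi\langle x,y\rangle=\langle\varphi x,\varphi y\rangle$.

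\begin{definition}
A \emph{lattice of weight} $(\kappa,\lambda)$ in $D$ is a family of $E[[u]]$-lattices $\fM_\tau\subset D_\tau$ such that, for each $\tau\in\Sigma_v$,
\begin{equation}\label{lattice}
\fM_\tau=u^{-\lambda_\tau}\langle\varphi x,\,u^{1-\kappa_\tau}\varphi y\rangle\quad\text{for some basis $x,y$ of }\fM_{\tau-1}.
\end{equation}
Equivalently, in suitable bases the map $\varphi:D_{\tau-1}\to D_\tau$ has its matrix in $\GL_2(E[[u]])\cdot\mathrm{diag}(u^{\lambda_\tau},u^{\kappa_\tau+\lambda_\tau-1})$.
\end{definition}

\begin{theorem}[\cite{GLS14}, \cite{BBH}]\label{dict}
Suppose $1\leq\kappa_\tau\leq p+1$ for all $\tau\in\Sigma_v$.
\begin{enumerate}
\item[(a)] If $\rho_v$ has a crystalline lift of weight $(\kappa,\lambda)$, then $D$ has a lattice of this weight.
\item[(b)] Suppose $\kappa_\tau\neq p+1$ for some $\tau\in\Sigma_v$. Then $\rho_v$ has a crystalline lift of weight $(\kappa,\lambda)$ if and only if $D$ has a lattice of this weight and no twist of $\rho_v$ is tr\`es ramifi\'ee.
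\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 4.22]{GLS14}, after twisting by a crystalline character and reducing to characteristic $p$. Part (b) is \cite[Theorem 1.7 and \S4]{BBH}, which identifies the crystalline locus with a stack $\mathcal Z^\tau(J)$, together with the description of the points of that stack in \cite[\S3]{BBH}. All we use about the tr\`es ramifi\'ee condition is that it does not depend on the weight.

The homothety classes $[L]$ of lattices in $D_\tau$ are the vertices of a tree \cite[II.1.1]{Ser}. Write $d$ for the distance and $[P,Q]$ for the segment from $P$ to $Q$. For any basis $x,y$ of $L$, the classes of $\langle x,u^{-n}y\rangle$ for $n=0,1,2,\dots$ are the successive vertices of a ray from $[L]$, and every vertex lies on such a ray. Lattices with the same exterior square are at even distance.

Since $\varphi\langle x,u^{-n}y\rangle=\langle\varphi x,u^{-pn}\varphi y\rangle$, we have
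\[
d(\varphi P,\varphi Q)=p\,d(P,Q).
\]
In particular $\varphi$ takes midpoints to midpoints. If $1\leq\kappa_\tau\leq p+1$, then taking $Z=[\langle x,u^{-1}y\rangle]$ in \eqref{lattice} shows the following.
\begin{itemize}
\item[$(*)$] The vertex $P=[\fM_{\tau-1}]$ has a neighbour $Z$ such that $[\fM_\tau]$ lies on $[\varphi P,\varphi Z]$, at distance $\kappa_\tau-1$ from $\varphi P$. If $\kappa_\tau=p+1$, then $[\fM_\tau]=\varphi Z$.
\end{itemize}

\subsection{The local comparison}

\begin{theorem}\label{localthm}
The representation $\rho_v$ has a crystalline lift of weight $(k,0)$ if and only if it has a crystalline lift of each auxiliary weight.
\end{theorem}

This is the statement of \cite[Theorem 1.2]{W2}. The easy direction, ``only if'', also follows from \cite[Corollary 5.3]{BBH}.

\begin{proof}
At a regular place all the weights involved agree, so let $v$ be irregular. If $\mu\notin\Sigma_v$, then $(k^\mu,l^\mu)$ agrees with $(k',0)$ on $\Sigma_v$. So we only consider $\mu\in\tM\cap\Sigma_v$.

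Suppose $\rho_v$ has a lift of weight $(k,0)$. Then no twist of $\rho_v$ is tr\`es ramifi\'ee, and $D$ has a lattice $\fM$ of weight $(k,0)$. For each $\mu$ take $x,y$ as in \eqref{lattice} at $\tau=\mu$, and put $a=\varphi x$ and $b=u^{1-k_\mu}\varphi y$. Then $\fM_{\mu+j}=\langle\varphi^ja,\varphi^jb\rangle$ for $0\leq j\leq s$. For $0\leq j<s$ consider the two sublattices
\[
\langle\varphi^ja,\,u\varphi^jb\rangle\qquad\text{and}\qquad\langle u\varphi^ja,\,\varphi^jb\rangle .
\]
By \eqref{table} and \eqref{lattice}, replacing $\fM_{\mu+j}$ by the first on every string gives a lattice of weight $(k',0)$. Using the second on the string of $\mu$, and the first on the others, gives weight $(k^\mu,l^\mu)$. Theorem \ref{dict}(b) now provides the lifts, unless $k^\mu$ is constantly $p+1$ on $\Sigma_v$. That happens only if $\Sigma_v=\{\mu,\mu+1\}$ and $(k_\mu,k_{\mu+1})=(p,1)$. In this case the lift of weight $((p+1,p+1),(-1,0))$ is given by the operator $\theta$ in \cite[Corollary 5.3]{BBH}.

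Conversely, suppose $\rho_v$ has lifts of all the auxiliary weights. Since $k'_\mu<p+1$, no twist of $\rho_v$ is tr\`es ramifi\'ee, and it suffices to find a lattice of weight $(k,0)$. Fix a lattice $\fP$ of weight $(k',0)$. Given $\mu$, choose a lattice $\fQ$ of weight $(k^\mu,l^\mu)$, and put
\[
P_\tau=[\fP_\tau],\qquad Q_\tau=[\fQ_\tau],\qquad d_\tau=d(P_\tau,Q_\tau).
\]
The path through $\varphi P_{\tau-1},P_\tau,Q_\tau,\varphi Q_{\tau-1}$ gives
\begin{equation}\label{triangle}
p\,d_{\tau-1}\leq(k'_\tau-1)+d_\tau+(k^\mu_\tau-1),
\end{equation}
with equality only if this path is a geodesic.

\emph{Step 1: every $d_\tau$ is $0$ or $2$.}
Write $\wedge^2\fQ_\tau=u^{c_\tau}\wedge^2\fP_\tau$. Since $k^\mu+2l^\mu=k'$, equation \eqref{lattice} gives $c_\tau=pc_{\tau-1}$. Going around $\Sigma_v$ shows that all $c_\tau$ vanish, so all $d_\tau$ are even. By \eqref{triangle}, their maximum $N$ satisfies $pN\leq N+2p$, so $N\leq3$. Let $C_\tau$ be the midpoint of $[P_\tau,Q_\tau]$.

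\emph{Step 2: the start of the string.}
Put $O=\varphi P_{\mu-1}$. We claim that $d_\mu=2$, and that $P_\mu,Q_\mu$ lie in this order on $[O,\varphi Z]$ for some vertex $Z$.

If $d_{\mu-1}=0$, then $P_\mu$ and $Q_\mu$ are at distances $k_\mu-2$ and $k_\mu$ from $O$. As $d_\mu\leq2$, this forces $d_\mu=2$ and $P_\mu\in[O,Q_\mu]$, and $(*)$ for $\fQ$ supplies $Z$. If $d_{\mu-1}=2$, then \eqref{triangle} reads $2p\leq2k_\mu-2+d_\mu$. As $k_\mu\leq p$, this is an equality with $d_\mu=2$, and we take $Z=Q_{\mu-1}$. This proves the claim.

So $C_\mu$ lies on $[O,\varphi Z]$ at distance $k_\mu-1$ from $O$. Choose a basis $x,y$ of $\fP_{\mu-1}$ with $Z=[\langle x,u^{-n}y\rangle]$ for some $n\geq0$. Then
\begin{equation}\label{start}
C_\mu=[\langle\varphi x,\,u^{1-k_\mu}\varphi y\rangle].
\end{equation}

\emph{Step 3: along the string.}
Let $\tau=\mu+j$ with $1\leq j\leq s$, and assume inductively that $d_{\tau-1}=2$.

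If $j<s$, then \eqref{triangle} reads $2p\leq(p-1)+d_\tau+(p-1)$. So $d_\tau=2$, the path is a geodesic, and its midpoint is $C_\tau=\varphi C_{\tau-1}$.

If $j=s$, then $(*)$ gives $P_\tau=\varphi Y$ and $Q_\tau=\varphi Y'$, where $Y$ is a neighbour of $P_{\tau-1}$ and $Y'$ is a neighbour of $Q_{\tau-1}$. Since $p\,d(Y,Y')=d_\tau\leq2<p$, we have $Y=Y'$. This common neighbour is $C_{\tau-1}$, so $P_\tau=\varphi C_{\tau-1}$.

\emph{Step 4: the lattice of midpoints.}
Carry out Steps 1--3 for each $\mu$, always with the same $\fP$. For $\tau$ in the string of $\mu$, the vertex $C_\tau$ obtained from $\mu$ is a neighbour of $P_\tau$. Let $\fM_\tau$ be the lattice in this class which contains $\fP_\tau$ with colength one. For $\tau\notin M$ put $\fM_\tau=\fP_\tau$. We check \eqref{lattice} for the weight $(k,0)$.

At $\tau=\mu$ we have $\fM_{\mu-1}=\fP_{\mu-1}$, because $\mu-1\notin M$. The lattices $\fM_\mu$ and $\langle\varphi x,u^{1-k_\mu}\varphi y\rangle$ are homothetic by \eqref{start}. Both contain $\varphi\fP_{\mu-1}$ with colength $k_\mu-1$, so they are equal. If $k_\tau=1$, then $\fM_\tau$ and $\varphi\fM_{\tau-1}$ are homothetic by Step 3. Both contain $\varphi\fP_{\tau-1}$ with colength $p$, so they too are equal. At any other $\tau$ we have $\tau-1,\tau\notin M$ and $k_\tau=k'_\tau$, so the condition is inherited from $\fP$. Thus $\fM$ has weight $(k,0)$.
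\end{proof}

\section{Proof of the main result}\label{main}

It remains to recall what is known in regular weight.

\begin{theorem}\label{regular}
Let $\rho$ be irreducible and modular, and let $(\kappa,\lambda)$ be a weight with $2\leq\kappa_\tau\leq p+1$ for all $\tau$.
\begin{enumerate}
\item[(a)] Suppose $\rho|_{G_{F(\zeta_p)}}$ is irreducible, with projective image other than $A_5$ if $p=5$. Then $\rho$ is algebraically modular of weight $(\kappa,\lambda)$ exactly when every $\rho_v$ with $v\mid p$ has a crystalline lift of this weight.
\item[(b)] Algebraic modularity of $\rho$ in weight $(\kappa,\lambda)$ implies geometric modularity in this weight.
\end{enumerate}
\end{theorem}

Part (a) is the Buzzard--Diamond--Jarvis conjecture, in the form \cite[Theorem A]{GLS15}; see also \cite{GK,GLS14,New}. Part (b) is \cite[Theorem C]{DS2}.

\begin{proof}[Proof of Theorem \ref{intro}]
The entries of $k'$ and $k^\mu$ lie in $[2,p+1]$. Since $2p\geq p+1$, the auxiliary weights are regular weights in $\Xi_{\min}$. Consider the statements:
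\begin{enumerate}
\item[(i)] $\rho$ is geometrically modular of weight $(k,0)$;
\item[(ii)] $\rho$ is geometrically modular of every auxiliary weight;
\item[(iii)] $\rho$ is algebraically modular of every auxiliary weight;
\item[(iv)] each $\rho_v$ with $v\mid p$ has a crystalline lift of every auxiliary weight;
\item[(v)] each $\rho_v$ with $v\mid p$ has a crystalline lift of weight $(k,0)$.
\end{enumerate}
Theorem \ref{globalthm} gives (i)$\Leftrightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is a hypothesis, and its converse is Theorem \ref{regular}(b). Theorem \ref{regular}(a) gives (iii)$\Leftrightarrow$(iv), and Theorem \ref{localthm} gives (iv)$\Leftrightarrow$(v).
\end{proof}

The hypothesis on $\rho|_{G_{F(\zeta_p)}}$ enters only through (iii)$\Leftrightarrow$(iv). It can therefore be replaced by the Buzzard--Diamond--Jarvis conjecture for $\rho$, which gives the version of the theorem stated in the introduction of \cite{W3}.

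\begin{thebibliography}{GLS15}

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$}, J. Reine Angew. Math. \textbf{814} (2024). Numbering as in arXiv:2309.13665.

\bibitem[BDJ]{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[DDW]{DDW} S.~V.~Deo, M.~Dimitrov and G.~Wiese, \emph{Unramifiedness of weight one Hilbert Hecke algebras}, arXiv:1911.11196.

\bibitem[Dia]{Dia} F.~Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic $p$}, J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2011.14128.

\bibitem[DK]{DK} F.~Diamond and P.~Kassaei, \emph{Minimal weights of Hilbert modular forms in characteristic $p$}, Compos. Math. \textbf{153} (2017).

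\bibitem[DS1]{DS} F.~Diamond and S.~Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1712.03775.

\bibitem[DS2]{DS2} F.~Diamond and S.~Sasaki, \emph{On Galois representations associated to mod $p$ Hilbert modular forms}, arXiv:2512.02570.

\bibitem[GK]{GK} T.~Gee and M.~Kisin, \emph{The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations}, Forum Math. Pi \textbf{2} (2014).

\bibitem[GLS14]{GLS14} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[GLS15]{GLS15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\GL(2)$}, Forum Math. Pi \textbf{3} (2015).

\bibitem[Hel]{Hel} E.~Hellmann, \emph{Connectedness of Kisin varieties for $\GL_2$}, Adv. Math. \textbf{228} (2011).

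\bibitem[KLS1]{KLS1} K.~Kansal, B.~Levin and D.~Savitt, \emph{Inclusions between $p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem[KLS2]{KLS2} K.~Kansal, B.~Levin and D.~Savitt, \emph{Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms}, arXiv:2612.24728.

\bibitem[Kat]{Katz} N.~M.~Katz, \emph{A result on modular forms in characteristic $p$}, in Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977.

\bibitem[New]{New} J.~Newton, \emph{Serre weights and Shimura curves}, Proc. Lond. Math. Soc. \textbf{108} (2014).

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wie1]{W1} H.~Wiersema, \emph{Geometric modularity for algebraic and non-algebraic weights}, arXiv:2205.00946.

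\bibitem[Wie2]{W2} H.~Wiersema, \emph{Crystalline liftability of irregular weights}, arXiv:2506.21637.

\bibitem[Wie3]{W3} H.~Wiersema, \emph{Partial weight one modularity for Galois representations associated to mod $p$ Hilbert modular forms}, arXiv preprint, March 2026.

\end{thebibliography}

\end{document}
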